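\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\scL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Characteristic polynomials of Linial arrangements
as iterated differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\scL_\Phi^m$ be the extended Linial arrangement of a root system
$\Phi$. Yoshinaga showed that, for exceptional $\Phi$ and large $m$,
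the roots of its characteristic polynomial lie on a vertical line, as
Postnikov and Stanley had predicted. His proof and a later one by
Tamura both rely on computer calculations for each type.

We give a short proof that treats all types at once and needs no such
calculation. It consists in writing the characteristic polynomial as
an iterated central difference, with steps proportional to $m+1$, of
a polynomial taken from a fixed finite list.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Background}

Much of the enumerative and topological information about a finite
arrangement $\A$ of affine hyperplanes is recorded in its
\emph{characteristic polynomial} $\chi(\A,t)$. It counts the chambers
of a real arrangement \cite{zas}, gives the Betti numbers of the
complement of a complex one \cite{os}, and counts points modulo $q$
when the equations are integral \cite{ath}. This paper concerns the
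position of its roots for a family of arrangements attached to root
systems.

\subsection{Main results}

Let $\Phi\subset V^*$ be an irreducible (reduced, crystallographic)
root system, where $V=\R^\ell$. Denote by $\Phi^+$ a set of positive
roots and by $h$ the Coxeter number. The \emph{extended Linial
arrangement} $\scL_\Phi^m$ consists of the hyperplanes
\[
\alpha(x)=k\qquad(\alpha\in\Phi^+,\ k=1,\dots,m).
\]

\begin{conjecture}
\label{conj}
(Postnikov and Stanley \cite{ps})
For $m\geq1$, the roots of $\chi(\scL_\Phi^m,t)$ lie on the line
$\Re t=\frac{mh}{2}$.
\end{conjecture}

Type $A$ was settled in \cite{ps}, and the other classical types by
Athanasiadis \cite{ath}. For $E_6,E_7,E_8$ and $F_4$, Yoshinaga first
treated certain congruence classes of $m$ \cite{yos-worp}, and then
all sufficiently large $m$ \cite[Theorem 1.2]{yos-exc}. The latter
proof truncates an Eulerian polynomial, averages the constituents of
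a quasi-polynomial and passes to a limit. The roots of the limit are
then located numerically, type by type. Tamura \cite{tam} completed
the proof of the conjecture. He reduced it to finitely many values of
$m$ for each exceptional type, and checked these by computer.

We give a simpler proof of Yoshinaga's theorem, in the following form.

\begin{theorem}
\label{thm:main}
(Corollary \ref{cor:main})
Suppose that $h$ is even, as it is for $E_6,E_7,E_8,F_4$ and $G_2$.
Then, for all sufficiently large $m$, the roots of
$\chi(\scL_\Phi^m,t)$ lie on the line $\Re t=\frac{mh}{2}$.
\end{theorem}

The proof uses no numerical data about $\Phi$ other than the parity
of $h$. Its only outside ingredients are the finite field method and
textbook facts on alcoves. Unlike Tamura's computation, it does not
cover the small values of $m$.

\subsection{Why do differences move roots onto a line?}

For $a>0$, define the central difference operator $\delta_a$ by
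\[
\delta_af(t)=f(t+a)-f(t-a).
\]
A difference with a long enough step puts the roots on a line,
wherever they were at the start. This principle goes back to P\'olya
\cite{pol} and de Bruijn \cite{deb}, and versions of it are used in
\cite{ps} and \cite[Lemma 1.3]{yos-exc}.

\begin{lemma}
\label{lem:diff}
Let $f\in\R[t]$ be a nonconstant polynomial that is even or odd.
If every root $\beta$ of $f$ satisfies $\Re\beta<a$, then the roots
of $\delta_af$ lie on the imaginary axis.
\end{lemma}

\begin{proof}
We may take $f$ monic. The multiset of its roots is stable under
$\beta\mapsto-\overline{\beta}$, so
\[
|f(t+a)|=\prod_\beta|t-(\beta-a)|,\qquad
|f(t-a)|=\prod_\beta|t-(a-\overline{\beta})|.
\]
The point $\beta-a$ lies strictly to the left of the imaginary axis,
and $a-\overline{\beta}$ is its mirror image in that axis. Comparing
factors gives $|f(t+a)|>|f(t-a)|$ when $\Re t>0$, and the opposite
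strict inequality when $\Re t<0$.
\end{proof}

We shall show that, up to a shift and a scalar,
$\chi(\scL_\Phi^m,t)$ is obtained by applying $\ell+1$ operators
$\delta_a$, each with $a\geq\frac{m+1}{2}$, to one of finitely many
odd polynomials that do not depend on $m$. The steps grow with $m$
while the roots of these polynomials stay fixed, so Lemma
\ref{lem:diff} eventually applies.

The closest earlier idea is Tamura's. Extending
\cite[Lemma 2.2]{ath}, he showed that $\chi(\scL_\Phi^m,t)$ is a
product of shift operators applied to $\chi(\scL_\Phi^{g-1},t)$,
where $g$ is the greatest common divisor of $m+1$ and a fixed period.
He then has to verify that the roots of the latter polynomials are
already on a line. The new step here is to factor out the full
differences instead. Nothing then has to be verified about the
polynomials that remain.

\medskip

In \S\ref{sec:pre} we derive a formula for $\chi(\scL_\Phi^m,t)$ and
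its functional equation. Both are due to Yoshinaga \cite{yos-worp},
and short proofs are included to keep the paper self-contained.
In \S\ref{sec:toy} we treat the iterated differences of a single
polynomial. In \S\ref{sec:main} we reduce Theorem \ref{thm:main} to
that case.

\section{Preliminaries}
\label{sec:pre}

Throughout, $n=m+1$. The variable $q$ denotes a positive integer.

\subsection{Counting points modulo $q$}

\begin{theorem}
\label{thm:ff}
(\cite[Theorem 2.1]{ath})
Let $\A$ be an arrangement in $\R^\ell$ given by equations with
integer coefficients. There is an integer $N\geq1$ such that, for all
sufficiently large $q$ prime to $N$, exactly $\chi(\A,q)$ points of
$(\Z/q\Z)^\ell$ satisfy none of the equations.
\end{theorem}

\subsection{Root systems and alcoves}

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and
$\widetilde{\alpha}=\sum_{i=1}^\ell c_i\alpha_i$ the highest root.
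Put $c_0=1$, so that $h=c_0+\dots+c_\ell$, and put
$\rho=\lcm(c_0,\dots,c_\ell)$. We use the simple roots as coordinates
on $V$. The integer points then form the coweight lattice
$\Lambda\cong\Z^\ell$.

An \emph{affine root} is a function $\alpha+k$ on $V$ with
$\alpha\in\Phi$ and $k\in\Z$. Call it \emph{rising} if
$\alpha\in\Phi^+$, and \emph{falling} otherwise. An \emph{alcove} is
a nonempty set of the form
\begin{equation}
\label{eq:alcove}
A=\{x\in V\mid k_\alpha<\alpha(x)<k_\alpha+1
\text{ for all }\alpha\in\Phi^+\},\qquad k_\alpha\in\Z.
\end{equation}
For every alcove $A$ there are affine roots $y_0,\dots,y_\ell$,
positive on $A$, with the following properties.
\begin{itemize}
\item[(A1)] We have $\sum_{i=0}^\ell c_iy_i=1$, and the linear parts
of $y_1,\dots,y_\ell$ form a $\Z$-basis of the root lattice.
\item[(A2)] Every affine root that is positive on $A$ is a linear
combination of $y_0,\dots,y_\ell$ with nonnegative integer
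coefficients.
\end{itemize}
For the fundamental alcove, where all $k_\alpha=0$, take
$y_0=1-\widetilde{\alpha}$ and $y_i=\alpha_i$. Here (A2) holds
because it holds for $\alpha\in\Phi^+$ and for
$1-\alpha=y_0+(\widetilde{\alpha}-\alpha)$, and $1=\sum c_iy_i$.
The general case follows since the affine Weyl group permutes the
affine roots and is transitive on alcoves \cite[Chapter 4]{hum}.

\subsection{The generating function}

Let $M_n(q)$ be the number of $x\in\Lambda/q\Lambda$ such that
$\alpha(x)\not\equiv k\pmod q$ for all $\alpha\in\Phi^+$ and
$1\leq k\leq n-1$. Set
\[
P_n(z)=\prod_{i=0}^\ell\frac{1-z^{nc_i}}{1-z^{c_i}}
=\sum_{j=0}^{mh}p_jz^j.
\]
Each factor is a palindromic polynomial, so $p_j=p_{mh-j}$.

The next theorem restates Yoshinaga's formula for the characteristic
quasi-polynomial. The proof condenses his partition argument
\cite{yos-worp}, and ends with the comparison with $m=0$ that he
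makes in \cite[\S2.5]{yos-exc}.

\begin{theorem}
\label{thm:gf}
For all $n\geq1$,
\[
\sum_{q\geq1}M_n(q)z^q=P_n(z)\sum_{k\geq1}k^\ell z^{nk}.
\]
\end{theorem}

\begin{proof}
Represent $\Lambda/q\Lambda$ by the points $x\in\Lambda$ with
$0<\alpha_i(x)\leq q$ for all $i$. Given such an $x$, define
$k_\alpha\in\Z$ by $qk_\alpha<\alpha(x)\leq q(k_\alpha+1)$.
The set (\ref{eq:alcove}) contains $x/q-\varepsilon(1,\dots,1)$ for
small $\varepsilon>0$, so it is an alcove. It lies in the unit cube,
because $k_{\alpha_i}=0$. The point $x$ is counted by $M_n(q)$
exactly when
\begin{equation}
\label{eq:ineq}
qk_\alpha+n\leq\alpha(x)\leq q(k_\alpha+1)
\quad\text{for all }\alpha\in\Phi^+.
\end{equation}
Thus $M_n(q)$ is the sum, over the finitely many alcoves $A$ in the
unit cube, of the number of $x\in\Lambda$ satisfying (\ref{eq:ineq}).

Fix $A$, and put $u_i=q\,y_i(x/q)$. By (A1), the map
$x\mapsto(u_0,\dots,u_\ell)$ is a bijection from $\Lambda$ to the set
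of integer solutions of $\sum c_iu_i=q$. Condition (\ref{eq:ineq})
says that, for every affine root $y$ positive on $A$, the number
$q\,y(x/q)$ is at least $n$ if $y$ is rising, and at least $0$ if $y$
is falling. When a rising $y$ is expanded as in (A2), some rising
$y_i$ must occur, since a sum of negative roots is not a positive
root. So the set $I=\{i\mid y_i\text{ is rising}\}$ is nonempty, and
(\ref{eq:ineq}) is equivalent to
\[
u_i\geq n\quad(i\in I),\qquad u_i\geq0\quad(i\notin I).
\]
Hence $A$ contributes $z^{n\,a(A)}/\prod_i(1-z^{c_i})$ to the
generating function, where $a(A)=\sum_{i\in I}c_i$. With
$R(z)=\sum_Az^{a(A)}$, which does not depend on $n$, we obtain
\begin{equation}
\label{eq:R}
\sum_{q\geq1}M_n(q)z^q=\frac{R(z^n)}{\prod_{i=0}^\ell(1-z^{c_i})}.
\end{equation}
Since $M_1(q)=q^\ell$, the case $n=1$ gives
$R(z)=\prod_i(1-z^{c_i})\sum_{k\geq1}k^\ell z^k$. Substituting this
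into (\ref{eq:R}) proves the theorem.
\end{proof}

\subsection{Characteristic polynomials of Linial arrangements}

For $r\in\Z$, define
\[
\chi_r(t)=n^{-\ell}\sum_{j\equiv r\bmod n}p_j\,(t-j)^\ell.
\]
Comparing coefficients in Theorem \ref{thm:gf} shows that
$M_n(q)=\chi_r(q)$ whenever $q>mh$ and $q\equiv r\pmod n$.

\begin{proposition}
\label{prop:chi}
\begin{itemize}
\item[(1)] If $r$ is prime to $n$, then $\chi(\scL_\Phi^m,t)=\chi_r(t)$.
\item[(2)] If $h$ is even, then
$\chi(\scL_\Phi^m,mh-t)=(-1)^\ell\chi(\scL_\Phi^m,t)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Take $N$ as in Theorem \ref{thm:ff}. By the Chinese remainder
theorem, infinitely many $q\equiv r\pmod n$ are prime to $N$. The two
polynomials agree at all large such $q$.

(2) The symmetry $p_j=p_{mh-j}$ gives
$\chi_r(mh-t)=(-1)^\ell\chi_{mh-r}(t)$. Choose $r$ that is congruent
to neither $0$ nor $mh$ modulo each prime factor of $n$. The prime
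$2$ causes no obstruction, because $mh$ is even. Now (1) applies to
both $r$ and $mh-r$.
\end{proof}

\begin{example}
For $\Phi=G_2$ the numbers $c_i$ are $1,2,3$. If $m=1$, then
$P_2(z)=1+z+z^2+2z^3+z^4+z^5+z^6$, and
\[
\chi(\scL_{G_2}^1,t)
=\tfrac14\bigl((t-1)^2+2(t-3)^2+(t-5)^2\bigr)=t^2-6t+11.
\]
\end{example}

\section{A Model Case}
\label{sec:toy}

The operator $\delta_a$ kills constants and lowers the degree of
every other polynomial by exactly one. It preserves $\R[t]$, and it
exchanges even and odd polynomials. Put
\[
D_n=\delta_{nc_\ell/2}\cdots\delta_{nc_1/2}\,\delta_{nc_0/2}.
\]

\begin{proposition}
\label{prop:toy}
Let $f\in\R[t]$ be odd of degree $2\ell+1$. If $n>2\Re\beta$ for
every root $\beta$ of $f$, then the roots of $D_nf$ lie on the
imaginary axis.
\end{proposition}

\begin{proof}
Since $c_0=1$, Lemma \ref{lem:diff} applies to $\delta_{nc_0/2}f$.
The result is a nonconstant real even polynomial with all its roots
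on the imaginary axis, so it satisfies the hypothesis of the lemma
for every $a>0$. Apply the lemma in the same way to each of the
remaining $\ell$ factors of $D_n$.
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{Factoring out the differences}

\begin{theorem}
\label{thm:factor}
Suppose that $h$ is even. For each divisor $g$ of $\rho$ there is an
odd polynomial $f_g\in\R[t]$ of degree $2\ell+1$ such that
\begin{equation}
\label{eq:factor}
n^{\ell+1}\,\chi\Bigl(\scL_\Phi^m,\,t+\frac{mh}{2}\Bigr)=D_nf_g(t)
\end{equation}
for every $m\geq1$ with $\gcd(m+1,\rho)=g$.
\end{theorem}

\begin{proof}
Let $S$ be the shift operator, $Sf(t)=f(t-1)$. For $\lambda\in\C$ and
$c\geq1$, the operator $1-\lambda S^c$ preserves degrees if
$\lambda\neq1$, and lowers positive degrees by exactly one if
$\lambda=1$. In both cases it maps $\C[t]$ onto itself. So for each
root of unity $\zeta$ we can fix, independently of $m$, a polynomial
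$F_\zeta$ with
\[
\prod_{i=0}^\ell(1-\zeta^{c_i}S^{c_i})\,F_\zeta=t^\ell.
\]
If $\zeta^\rho\neq1$, then no $\zeta^{c_i}$ equals $1$, and so
$\deg F_\zeta=\ell$.

When $\zeta^n=1$, we have
$P_n(\zeta z)\prod_i(1-\zeta^{c_i}z^{c_i})=\prod_i(1-z^{nc_i})$.
Together with Proposition \ref{prop:chi} (1) for $r=1$, this gives
\begin{equation}
\label{eq:filter}
\begin{split}
n^{\ell+1}\chi(\scL_\Phi^m,t)
&=n\sum_{j\equiv1\bmod n}p_jS^j\,t^\ell
=\sum_{\zeta^n=1}\zeta^{-1}P_n(\zeta S)\,t^\ell\\
&=\prod_{i=0}^\ell(1-S^{nc_i})\sum_{\zeta^n=1}\zeta^{-1}F_\zeta(t).
\end{split}
\end{equation}
The product of $\ell+1$ differences kills polynomials of degree
$\ell$. We may therefore discard the terms with $\zeta^\rho\neq1$,
and the terms left are those with $\zeta^g=1$. Put
\[
G_g(t)=\sum_{\zeta^g=1}\zeta^{-1}F_\zeta\Bigl(t-\frac h2\Bigr),
\]
which does not depend on $m$. Since $\sum c_i=h$, we have
$\prod_i(1-S^{nc_i})F(t)=(D_nF)(t-\frac{nh}{2})$ for every $F$.
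Replacing $t$ by $t+\frac{mh}{2}$ in (\ref{eq:filter}) thus gives
(\ref{eq:factor}) with $G_g$ in place of $f_g$.

Write $G_g=\sum_kb_kt^k$, and set
$f_g=\sum_{k\text{ odd}}(\Re b_k)\,t^k$. The left side of
(\ref{eq:factor}) is real, and it has the parity of $\ell$ by
Proposition \ref{prop:chi} (2). The operator $D_n$ is real. It sends
odd polynomials to polynomials of the parity of $\ell$, and even
polynomials to polynomials of the other parity. Hence
$D_nG_g=D_nf_g$. Finally, $D_nf_g$ has degree $\ell$, so
$\deg f_g=2\ell+1$.
\end{proof}

\begin{example}
For $\Phi=G_2$ we have $\rho=6$. One may take
$f_g=(t^5-\gamma_gt^3)/360$, where
$(\gamma_1,\gamma_2,\gamma_3,\gamma_6)
=(\frac{35}{3},\frac{80}{3},25,40)$. Then (\ref{eq:factor}) reads
\[
\chi(\scL_{G_2}^m,t+3m)=t^2+\frac{7(m+1)^2}{6}-\frac{\gamma_g}{10}.
\]
\end{example}

\subsection{Location of the roots}

\begin{corollary}
\label{cor:main}
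Suppose that $h$ is even. Let $B$ be the largest real part of a root
of any of the finitely many polynomials $f_g$, where $g$ divides
$\rho$. If $m\geq1$ and $m+1>2B$, then the roots of
$\chi(\scL_\Phi^m,t)$ lie on the line $\Re t=\frac{mh}{2}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:toy}, the roots of the right side of
(\ref{eq:factor}) lie on the imaginary axis.
\end{proof}

\begin{remark}
The parity of $h$ was used only in Proposition \ref{prop:chi} (2).
The Coxeter number is odd only for $A_\ell$ with $\ell$ even, and
then $\rho=1$. The computation (\ref{eq:filter}) applies to any
$\chi_r$, with $\zeta^{-r}$ in place of $\zeta^{-1}$. When $\rho=1$
only $\zeta=1$ contributes, so $\chi_r$ does not depend on $r$, and
the functional equation again follows from
$\chi_r(mh-t)=(-1)^\ell\chi_{mh-r}(t)$. The proof therefore works for
every irreducible root system.
\end{remark}

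\end{document}
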